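# Critical spaces for the Navier–Stokes equations outside $BMO^{-1}$, and the sharp form of the Auscher–Tchamitchian criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher and Tchamitchian solved the Navier–Stokes equations for small data in critical spaces whose Littlewood–Paley product constants $\eta_n$ are summable. We replace summability by boundedness of the tails of a series of bilinear operators. The resulting existence theorem contains theirs and that of Koch and Tataru. It also applies to explicit rotation-invariant critical spaces that are not contained in $BMO^{-1}$. We prove that $BMO^{-1}$ is nevertheless maximal, so there is no largest critical space for Picard iteration. Finally, for regular sequences, we close the gap between $\ell^1$ and $\ell^2$ left by Auscher and Tchamitchian: the threshold is $\ell^1$.

## 1. Introduction

### 1.1 Setting

We study, on $(0,\infty)\times\mathbb R^3$,
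$$u=Su_0+B(u,u),\qquad Su_0(t)=e^{t\Delta}u_0,\qquad B(u,v)(t)=\int_0^te^{(t-s)\Delta}P(D)(u\otimes v)(s)\,ds. \tag{1}$$
The scalar or matrix symbol $P\ne0$ is smooth away from $0$ and homogeneous of degree one. The Navier–Stokes system is the case $P(D)=-\mathbb P\operatorname{div}$ with real divergence-free data, where $\mathbb P$ is the Leray projector. The integral means $\lim_{\epsilon\to0}\int_\epsilon^t$ in $\mathcal S'$. Norms of vector fields are taken componentwise.

We write $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$, and $\mathbb B(x,r)$ denotes a ball. Let $\varphi$ be smooth, radial and nonincreasing, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Put $\varphi_j=\varphi(2^{-j}D)$, $\Delta_j=\varphi_{j+1}-\varphi_j$ and $\Gamma_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$.

A *critical space* is a Banach space $E$, continuously embedded in $\mathcal S'$, whose norm is invariant under $f\mapsto\lambda f(\lambda\cdot-x_0)$. By an observation of Meyer [AT, Proposition 13], it satisfies
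$$\sqrt t\,\|e^{t\Delta}f\|_\infty+2^{-k}\|\Delta_kf\|_\infty\lesssim\|f\|_E. \tag{2}$$
It is *$\eta$-compatible* if, for $f,g\in E$ with spectra in $\Gamma_k,\Gamma_l$,
$$\|\Delta_j(fg)\|_E\le\eta_{\max(k,l)-j}\,2^{k+l-j}\|f\|_E\|g\|_E. \tag{3}$$

### 1.2 Previous results

Auscher and Tchamitchian [AT] consider $\eta$-compatible spaces such that $\mathcal S$ is dense in the space or in a predual. Their main theorem (Theorem A) solves (1) globally for small data if $\sum_{n\ge0}\eta_n<\infty$. Their Theorem C gives spaces with $\sum\eta_n^2=\infty$ in which the Kato–Weissler method fails. They leave the gap between these conditions open.

Koch and Tataru [KT] proved small-data global well-posedness in $BMO^{-1}$. This is generally described as the largest critical space in which such a result is known, and it has been believed to be the largest possible; see [AF]. Ill-posedness holds in $\dot B^{-1}_{\infty,q}$ for all $q$ [BP, Y, Wa].

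Two recent results relax the Koch–Tataru condition by using the particular structure of the Navier–Stokes system. Cheskidov and Eguchi [CE] treat finite-energy data that are small in $\dot B^{-1}_{\infty,\infty}$ and whose high frequencies are small in $BMO^{-1}$. Fujii [F] allows one component to be large in $\dot B^{-1}_{\infty,\sigma}$ if the other two are small in $\dot B^{3/p-1}_{p,q}$, $3/2<p<3$. His class contains data outside $BMO^{-1}$, but it is not rotation invariant.

### 1.3 New results

A *block space* is a Banach space $\mathbf E$ of sequences $F=(f_k)_{k\in\mathbb Z}$, where $f_k$ has spectrum in $\Gamma_k$, such that:

* **(E1)** $\|f_k\|_\infty\lesssim2^k\|F\|$.
* **(E2)** For some $r$, $\|(m_k(2^{-k}D)f_k)_k\|\lesssim\sup_k\|m_k\|_{C^r}\|F\|$ for all $m_k\in C_c^\infty(\{1/4<|\xi|<4\})$.

Let $[\mathbf E]$ be the space of $f=\sum\Delta_kf$ with $(\Delta_kf)_k\in\mathbf E$, with the induced norm. Define
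$$T_{a,b}(F,G)=\big(2^{-j}\Delta_j(f_{j+a}\,g_{j+b})\big)_{j\in\mathbb Z},\qquad R_n^d=4^{-n}T_{n,n+d}.$$
By Fourier supports, if $|a-b|\ge3$ then $T_{a,b}=0$ unless $|\max(a,b)|\le2$. If $|d|\le2$ then $R^d_n=0$ unless $n\ge-4$. Our hypotheses concern norms of bilinear maps $\mathbf E\times\mathbf E\to\mathbf E$.

* **(H1)** $\sum_{|a-b|\ge3}\|T_{a,b}\|<\infty$.
* **(H2)** For $|d|\le2$, each entry of the series $Q^d_N(F,G)=\sum_{n\ge N}R^d_n(F,G)$ converges in $\mathcal S'$, and $\sup_N\|Q_N^d\|<\infty$.

The hypothesis of [AT] gives $\sum_n\|R_n^d\|<\infty$. Condition (H2) does not even require $\|R_n^d\|\to0$.

Our path space observes each block at its own time scale. For $u(t)=\sum_k\Delta_ku(t)$, put
$$U(\tau)=\big(\Delta_ku(4^{-k}\tau)\big)_k,\qquad\|u\|_{\mathcal X}=\sup_{\tau>0}(1+\tau)^2\|U(\tau)\|_{\mathbf E}.$$
The space $\mathcal X$ consists of those $u$ for which this norm is finite and $U$ is continuous on $(0,\infty)$.

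**Theorem 1.** *Let $\mathbf E$ be a block space satisfying (H1) and (H2). Then $S:[\mathbf E]\to\mathcal X$ and $B:\mathcal X\times\mathcal X\to\mathcal X$ are bounded. For $u_0$ small in $[\mathbf E]$, equation (1) has a global solution, unique in a fixed ball of $\mathcal X$. It is smooth for $t>0$, tends to $u_0$ in $\mathcal S'$ as $t\to0$, and satisfies*
$$\|u\|_{\mathcal X}+\sup_{t>0}\big(\|u(t)\|_{[\mathbf E]}+\sqrt t\,\|u(t)\|_\infty\big)\lesssim\|u_0\|_{[\mathbf E]}.$$
*It depends analytically on $u_0$ in these norms.*

Section 3 shows that this contains the existence theorems of [AT] and [KT]. We now describe spaces that neither of them reaches.

Let $\mathcal M$ be the cone of positive Radon measures on $\mathbb R^3\setminus\{0\}$ with $\mu(2A)=2\mu(A)$ for all Borel sets $A$. Put $[\mu]=\int_{1\le|\xi|<2}|\xi|^{-1}d\mu$. Define $W$ by the norm
$$\|f\|_W=\inf\{[\mu]:\mu\in\mathcal M,\ |\hat f|\le\mu\},$$
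where $\hat f$ is required to be a measure with no atom at $0$. If $\hat f$ is a function, then
$$\|f\|_W=\int_{1\le|\xi|<2}\ \sup_{k\in\mathbb Z}4^k|\hat f(2^k\xi)|\,\frac{d\xi}{|\xi|}.$$
Fourier majorants were used by Le Jan and Sznitman [LS], whose space corresponds to multiples of the single measure $|\xi|^{-2}d\xi$. Moving the supremum outside the integral gives the space $F_1$ of [AT, §3.6], where their criterion fails.

For $0<\theta<1$, let $\mathcal N_\theta$ be the Kozono–Yamazaki space [KY] with norm
$$\sup_{k\in\mathbb R}2^{k(\theta-1)}\|\Delta_kf\|_{M_\theta},\qquad\|g\|_{M_\theta}=\sup_{x,r}r^{\theta-3}\int_{\mathbb B(x,r)}|g|.$$
It contains $L^3$, $L^{3,\infty}$, the critical Morrey spaces, and $\dot B^{3/p-1}_{p,\infty}$ for $p\le3/\theta$. Set $Z=W+\mathcal N_\theta$, and let $Z^0$ be the closure of $\mathcal S$ in $Z$.

**Theorem 2.**

1. *$W$ and $Z$ are rotation-invariant critical spaces containing $\mathcal S$. Each equals $[\mathbf E]$ for a block space satisfying (H1) and (H2).*
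2. *For small $u_0\in Z^0$, the solution belongs to $C([0,\infty);Z^0)$.*
3. *$W$ is contained neither in $BMO^{-1}$ nor in any $\eta$-compatible space with $\eta_n\to0$. There are real divergence-free Schwartz fields that are bounded in $W$ and unbounded in $BMO^{-1}$.*

For example, take $\phi=(\cos x_2,\cos x_3,\cos x_1)$ and any points $y_k$. Then
$$u_0=\sum_{k\in\mathbb Z}c_k2^k\phi(2^kx-y_k) \tag{4}$$
generates a global Navier–Stokes flow as soon as $\sup|c_k|$ is small. It belongs to $BMO^{-1}$ only if $\sum|c_k|^2<\infty$. To my knowledge, Theorem 2 gives the first rotation-invariant critical spaces not contained in $BMO^{-1}$ in which the small-data problem is well posed.

These spaces do not contain $BMO^{-1}$, and the next theorem shows that this cannot be avoided. A subscript $\sigma$ denotes divergence-free fields. Put $A(f,g)=B(Sf,Sg)(1)+B(Sg,Sf)(1)$.

**Theorem 3.** *Consider the Navier–Stokes system. Let $E\supset BMO^{-1}_\sigma$ be a critical space of divergence-free fields. Suppose that for every $\Theta\in\mathcal S_\sigma$,*
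$$|\langle A(f,g),\Theta\rangle|\le C_\Theta\|f\|_E\|g\|_E\qquad(f\in E,\ g\in\mathcal S_\sigma). \tag{5}$$
*Then $E=BMO^{-1}_\sigma$. In particular, no critical space satisfying (5) contains both $BMO^{-1}_\sigma$ and $W_\sigma$.*

Estimate (5) holds whenever $S$ and $B$ are bounded for some path space on which $u\mapsto u(1)\in\mathcal S'$ is continuous. Unlike the usual argument for the optimality of $BMO^{-1}$, Theorem 3 does not assume that $Sf$ is locally square integrable up to $t=0$.

Finally, Theorem A of [AT] cannot be improved by weakening the decay of a regular sequence $\eta$.

**Theorem 4.** *Let $(\eta_n)_{n\ge0}$ be positive and nonincreasing, with $\eta_a\eta_b\le C\eta_{a+b}$ and $\sum\eta_n=\infty$. Put $\eta_n=\eta_0$ for $n<0$. There is a rotation-invariant $\eta$-compatible critical space $E$, with $\mathcal S$ dense, having the following properties for the Navier–Stokes system and for every scalar equation (1).*

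1. *The map $f\mapsto B(Sf,Sf)(1)$ is unbounded in $\mathcal S'$ on the Schwartz data in the unit ball of $E$.*
2. *There are Schwartz data tending to $0$ in $E$ whose solutions are global and smooth, but do not tend to $0$ in $\mathcal S'$ at time $1$.*

The regularity assumption holds whenever $\eta_n\lesssim\eta_{2n}$, for instance for $\eta_n\sim1/(n\log n)$. The first assertion excludes every admissible pair $(E,F)$ in the sense of [AT]. The second shows ill-posedness of the equation itself.

## 2. Proof of Theorem 1

By (E1),
$$\|\Delta_ku(t)\|_\infty\lesssim2^k(1+4^kt)^{-2}\|u\|_{\mathcal X}. \tag{6}$$
So $\sum\Delta_ku(t)$ converges in $L^\infty$, locally uniformly in $t>0$, and $\|u(t)\|_\infty\lesssim t^{-1/2}\|u\|_{\mathcal X}$. It follows that $\mathcal X$ is complete.

Apply (E2) to the symbols $e^{-\tau|\xi|^2}$ and $e^{-4^kt|\xi|^2}$, cut off to a neighbourhood of $\Gamma_0$. This gives $Su_0\in\mathcal X$ and
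$$\|Su_0\|_{\mathcal X}+\sup_t\|Su_0(t)\|_{[\mathbf E]}\lesssim\|u_0\|_{[\mathbf E]}.$$

Let $K(\tau)$ act on the $j$-th entry of a sequence by $2^{-j}P(D)e^{4^{-j}\tau\Delta}$. By (E2),
$$\|K(\tau)\|+\|K'(\tau)\|\lesssim e^{-c\tau}\qquad(\tau\ge0). \tag{7}$$

Let $\|u\|_{\mathcal X},\|v\|_{\mathcal X}\le1$, and let $B_\epsilon(t)$ be the integral in (1) taken over $(\epsilon,t)$. The kernels of $e^{t\Delta}P(D)$ and $\varphi_jP(D)$ have $L^1$ norms $Ct^{-1/2}$ and $C2^j$. Hence $B_\epsilon(t)$ is bounded and is the sum of its blocks. Expand $u$ and $v$ into blocks and substitute $s=4^{-j}\rho$. For $t=4^{-j}\tau$ and $\epsilon=4^{-j}\delta$, we find that $\Delta_jB_\epsilon(t)$ is the $j$-th entry of
$$\mathbf B_\delta(\tau)=\sum_{a,b}\int_\delta^\tau K(\tau-\rho)\,T_{a,b}\big(U(4^a\rho),V(4^b\rho)\big)\,d\rho. \tag{8}$$

**Step 1: separated frequencies.** Let $L(\rho)=\sum_{|a-b|\ge3}T_{a,b}(U(4^a\rho),V(4^b\rho))$. Only terms with $|\max(a,b)|\le2$ occur. By (H1), $L$ is continuous and $\|L(\rho)\|\lesssim(1+\rho)^{-2}$. By (7), its contribution to (8) is continuous in $\tau$ and has norm $\lesssim\min(\tau,(1+\tau)^{-2})$, uniformly in $\delta\ge0$.

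**Step 2: comparable frequencies.** Fix $|d|\le2$. Write $R_n(\sigma)$ and $Q_n(\sigma)$ for the values of $R_n^d$ and $Q_n^d$ at $(U(\sigma),V(4^d\sigma))$. Then
$$R_n=Q_n-Q_{n+1},\qquad\|Q_n(\sigma)\|\lesssim(1+\sigma)^{-4}.$$
For $0\le\delta\le\tau$, put $k^\delta_{-5}=0$ and
$$k_n^\delta=\mathbf 1_{\{\delta<4^{-n}\sigma\le\tau\}}K(\tau-4^{-n}\sigma)\quad(n\ge-4),\qquad I_\delta(\tau,\sigma)=\sum_{n\ge-4}(k^\delta_n-k^\delta_{n-1})Q_n(\sigma).$$
For $\delta>0$ the sum is finite, and summation by parts gives $I_\delta=\sum k_n^\delta R_n$. Substituting $\sigma=4^n\rho$ shows that the terms $(a,b)=(n,n+d)$ of (8) add up to $\int_0^\infty I_\delta(\tau,\sigma)\,d\sigma$. We use this expression with $\delta=0$ to define $\mathbf B_0$.

By (7), the total variation of $(k_n^\delta)_n$ is $\lesssim e^{-c(\tau-256\sigma)_+}$. Hence the series defining $I_0$ converges in norm, and uniformly in $\delta$,
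$$\|I_\delta(\tau,\sigma)\|\lesssim(1+\sigma)^{-4}e^{-c(\tau-256\sigma)_+},\qquad\int_0^\infty\|I_\delta(\tau,\sigma)\|\,d\sigma\lesssim(1+\tau)^{-3}.$$
The function $I_0(\cdot,\sigma)$ is continuous at $\tau$ unless $\sigma\in4^{\mathbb Z}\tau$. By dominated convergence, $\mathbf B_0$ is continuous. Altogether, $\|\mathbf B_\delta(\tau)\|\lesssim(1+\tau)^{-2}$ for $0\le\delta\le\tau$.

**Step 3: the limits $\epsilon\to0$ and $t\to0$.** Let $N$ be the least $n\ge-4$ with $4^{-n}\sigma\le\delta$. Then $k_n^0-k_n^\delta=\mathbf 1_{\{n\ge N\}}K(\tau-4^{-n}\sigma)$, so
$$I_0(\tau,\sigma)-I_\delta(\tau,\sigma)=K(\tau)Q_N(\sigma)+O\big(\delta(1+\sigma)^{-4}\big). \tag{9}$$
As $\delta\to0$ we have $N\to\infty$. Each entry of $Q_N(\sigma)$ is the tail of a convergent series, so it tends to $0$ in $\mathcal S'$. By dominated convergence, $\mathbf B_\delta(\tau)\to\mathbf B_0(\tau)$ entrywise in $\mathcal S'$.

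The blocks of $B_\epsilon(t)$ obey (6) uniformly in $\epsilon$. Therefore $B(u,v)(t)=\lim B_\epsilon(t)$ exists, and its $j$-th block is $\mathbf B_0(4^jt)_j$. This proves $\|B(u,v)\|_{\mathcal X}\lesssim1$.

Next take $\delta=\tau$ in (9), noting that $I_\tau=0$ and $K(\tau)=K(0)+O(\tau)$. The same argument gives $\Delta_jB(u,v)(t)\to0$ in $\mathcal S'$ as $t\to0$. These blocks are $O(2^j)$ in $L^\infty$, and $\sum_j2^j\|\Delta_j\Theta\|_1<\infty$ for $\Theta\in\mathcal S$. Hence $B(u,v)(t)\to0$ in $\mathcal S'$.

**Step 4: the bound at a fixed time.** Fix $t>0$. We must bound the sequence $(\mathbf B_0(4^jt)_j)_j$ in $\mathbf E$. Let $M(\rho)$ and $\widetilde M(\rho)$ act on the $j$-th entry as
$$\mathbf 1_{\{\rho\le4^jt\}}K(4^jt-\rho)\qquad\text{and}\qquad\mathbf 1_{\{\rho\le4^jt\}}\big(K(4^jt-\rho)-K(4^jt)\big),$$
respectively. By (E2), they are piecewise continuous on $(0,\infty)$, with $\|M(\rho)\|\lesssim1$ and $\|\widetilde M(\rho)\|\lesssim\rho$. The separated frequencies contribute $\int_0^\infty M(\rho)L(\rho)\,d\rho$, which is bounded.

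Let $U^\sharp(\sigma)$ be $U(\sigma)$ with the entries $k$ such that $4^kt<\sigma$ replaced by zero. By (E2), $\|U^\sharp(\sigma)\|\lesssim\|U(\sigma)\|$. The condition $4^{-n}\sigma\le4^jt$ depends only on the input index $k=j+n$. Consequently, entry by entry,
$$\sum_nM(4^{-n}\sigma)R_n(\sigma)=M(0)\,Q^d_{-4}\big(U^\sharp(\sigma),V(4^d\sigma)\big)+\sum_n\widetilde M(4^{-n}\sigma)R_n(\sigma).$$
By Step 3, the $j$-th entry on the left is $I_0(4^jt,\sigma)_j$. The right side has norm $\lesssim(1+\sigma)^{-3}$. Integration in $\sigma$ gives $\sup_t\|B(u,v)(t)\|_{[\mathbf E]}\lesssim1$.

**Step 5: conclusion.** Put $u^{(1)}=Su_0$ and $u^{(m)}=\sum_{l=1}^{m-1}B(u^{(l)},u^{(m-l)})$. By the standard bilinear fixed point lemma [AT, Théorème 3], $\|u^{(m)}\|_{\mathcal X}\le(C\|u_0\|_{[\mathbf E]})^m$. For small $u_0$, the sum $u=\sum u^{(m)}$ is the unique solution with $\|u\|_{\mathcal X}\le1/(2\|B\|)$. By Step 4, the series also converges in $[\mathbf E]$, uniformly in $t$.

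For each $t_0>0$, the function $u$ is a bounded mild solution on $[t_0,\infty)$, so it is smooth by the usual parabolic bootstrap. In the Navier–Stokes case every $u^{(m)}$ is real and divergence free. ∎

## 3. The earlier existence theorems as special cases

**The theorem of Auscher and Tchamitchian.** Let $E$ satisfy their hypotheses, and put $\|F\|_{\mathbf E}=\sup_k\|f_k\|_E$. Property (E1) follows from (2). Property (E2) holds because $L^1$ acts on $E$ by convolution. Also $E\subset[\mathbf E]$.

Inequality (3) gives $\|T_{a,b}\|\le2^{a+b}\eta_{\max(a,b)}$. This implies (H1) and $\sum_n\|R_n^d\|<\infty$, hence (H2). The norm of $\mathcal X$ is then equivalent to the one used in [AT, §2.3], with $N=4$.

**The theorem of Koch and Tataru.** Put
$$\|F\|_{\mathbf C}^2=\sup_{x,i}\ 2^{3i}\sum_{k\ge i}4^{-k}\int_{\mathbb B(x,2^{-i})}|f_k|^2.$$
The Carleson measure characterization of $BMO$ says that $[\mathbf C]=\dot F^{-1}_{\infty,2}=BMO^{-1}$.

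Kernels bounded by $C2^{3k}(1+2^k|x|)^{-4}$ on the $k$-th entry act boundedly for this norm, by Cauchy–Schwarz and a covering by balls of radius $2^{-i}$. This gives (E2). A reproducing kernel for $\Gamma_k$ gives (E1). Estimating the low-frequency factor in $L^\infty$ gives $\|T_{a,b}\|\lesssim2^{\min(a,b)}$ for $|a-b|\ge3$, hence (H1).

The proof of (H2) is a dyadic version of the main estimate in [KT]. Let $\|F\|,\|G\|\le1$, $N\ge-4$ and $h_k=4^{-k}f_kg_{k+d}$. Cauchy–Schwarz and (E1) give
$$\sum_{k\ge i-5}\int_{\mathbb B(x,2^{-i})}|h_k|\lesssim2^{-3i}\qquad\text{for all }x,i. \tag{10}$$
Thus $H_j=\sum_{k\ge j+N}h_k$ converges in $\mathcal S'$, and $Q_N^d(F,G)_j=2^j\Delta_jH_j$. For a ball $\mathbb B$ of radius $2^{-i}$, we must show
$$\sum_{j\ge i}\int_{\mathbb B}|\Delta_jH_j|^2\lesssim|\mathbb B|.$$

By (10), the part of $H_j$ outside $2\mathbb B$ contributes $O(2^{i-j})$ to $\Delta_jH_j$ on $\mathbb B$. We may therefore suppose that the $h_k$ are supported in $2\mathbb B$. By Fatou's lemma we may also suppose that only finitely many are nonzero. The symbol of $\Delta_j$ lies in $[0,1]$, so
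$$\sum_{j\ge i}\|\Delta_jH_j\|_2^2\le\sum_{j\ge i}\langle\Delta_jH_j,H_j\rangle=\sum_{k,l\ge i+N}\big\langle(\varphi_{\min(k,l)-N+1}-\varphi_i)h_k,h_l\big\rangle.$$
For $k\ge i+N$, (10) gives $\sum_{l\ge k}|(\varphi_{k-N+1}-\varphi_i)h_l|\lesssim1$ pointwise. By symmetry, the double sum is $\lesssim\sum_{k\ge i+N}\|h_k\|_1\lesssim|\mathbb B|$. This proves (H2).

## 4. Proof of Theorem 2

**The space $W$.** For $\mu\in\mathcal M$, the measure $|\xi|^{-1}\mu$ is invariant under doubling. So $[\mu]$ can be computed on any shell $\{r\le|\xi|<2r\}$. This gives the invariance of $W$ under all dilations. Invariance under translations and rotations is clear.

We also have $\mu(\{0<|\xi|\le r\})\lesssim r[\mu]$, so $W$ embeds in $\mathcal S'$. Completeness follows from $[\sum\mu_i]=\sum[\mu_i]$. The measure $|\xi|^{-2}d\xi$ shows that $\mathcal S\subset W$.

Put
$$\|F\|_{\mathbf W}=\inf\{[\mu]:\mu\in\mathcal M,\ |\hat f_k|\le\mu\text{ for all }k\}.$$
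This defines a block space, and $[\mathbf W]=W$.

Let $F,G$ have majorants $\mu,\mu'$. Then $T_{a,b}(F,G)$ has the majorant
$$\nu_{a,b}=\sum_j2^{-j}\,\mathbf 1_{\Gamma_j}\cdot\big((\mathbf 1_{\Gamma_{j+a}}\mu)*(\mathbf 1_{\Gamma_{j+b}}\mu')\big).$$
The term $j+1$ evaluated on $2A$ is twice the term $j$ evaluated on $A$. Hence $\nu_{a,b}\in\mathcal M$, and $[\nu_{a,b}]$ is the integral of $|\xi|^{-1}$ against the term $j=0$. Therefore
$$[\nu_{a,b}]\le2\,(\mu\otimes\mu')\{(\xi,\zeta)\in\Gamma_a\times\Gamma_b:\ \xi+\zeta\in\Gamma_0\}.$$
This is $\lesssim2^{a+b}[\mu][\mu']$, which gives (H1).

For $(a,b)=(n,n+d)$, rescale both variables by $2^{-n}$. We obtain the key estimate
$$\sum_n\|R_n^d(F,G)\|_{\mathbf W}\le2\sum_n(\mu\otimes\mu')\{(\xi,\zeta)\in\Gamma_0\times\Gamma_d:\ \xi+\zeta\in\Gamma_{-n}\}\le6\,\mu(\Gamma_0)\,\mu'(\Gamma_d),$$
because each point lies in at most three of the shells $\Gamma_{-n}$. This proves (H2).

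**The space $Z$.** Put $\|F\|_{\mathbf N}=\sup_k2^{k(\theta-1)}\|f_k\|_{M_\theta}$. This defines a block space, since $L^1$ acts on $M_\theta$ by convolution and $\|f_k\|_\infty\lesssim2^{k\theta}\|f_k\|_{M_\theta}$. Bounded functions are multipliers of $M_\theta$, so
$$\|T_{a,b}(F,G)\|_{\mathbf N}\lesssim2^{a(1-\theta)+b}\,\|F\|_{\mathbf N}\,\sup_k2^{-k}\|g_k\|_\infty,$$
and symmetrically in $F$ and $G$. These constants are summable over $|\max(a,b)|\le2$, and they give the bound $C2^{-n\theta}$ for $R^d_n$.

Thus $\mathbf W+\mathbf N$ satisfies (H1) and (H2). The map $F\mapsto\sum f_k$ sends $\mathbf W$ into $W$ and $\mathbf N$ into $\mathcal N_\theta$. Hence $[\mathbf W+\mathbf N]=Z$, which proves part 1.

**Continuity in time.** If $u_0\in\mathcal S$, every term $u^{(m)}$ belongs to $C([0,\infty);L^3\cap L^\infty)$. Bernstein's inequality gives $L^3\subset\mathcal N_\theta$, so $u^{(m)}\in C([0,\infty);Z^0)$. The map $u_0\mapsto u^{(m)}$ is a continuous polynomial from $Z$ into the bounded $Z$-valued functions. The same conclusion therefore holds for $u_0\in Z^0$. Uniform convergence of $\sum u^{(m)}$ proves part 2.

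**Non-inclusion.** Let $\hat\phi$ be a measure with $\int|\xi|^{-1}d|\hat\phi|<\infty$. The majorant $\mu(A)=\sum_k2^k|\hat\phi|(2^{-k}A)$ shows that the series (4) satisfies
$$\|u_0\|_W\le\sup_k|c_k|\int|\xi|^{-1}d|\hat\phi|. \tag{11}$$
For $\phi=(\cos x_2,\cos x_3,\cos x_1)$, the $k$-th term of (4) is exactly $\Delta_ku_0$. Averaging over large balls gives $\|u_0\|_{BMO^{-1}}^2\gtrsim\sum|c_k|^2$.

To obtain Schwartz fields, take $\chi$ real with $\hat\chi\in C_c^\infty$ and $\chi(0)=1$. For small $\epsilon$ put $\phi_\epsilon=\mathbb P(\chi(\epsilon\cdot)\phi)$. The fields $\sum_{k=1}^J2^k\phi_\epsilon(2^kx)$ belong to $\mathcal S_\sigma$, and by (11) they are bounded in $W$. As $\epsilon\to0$, $\phi_\epsilon\to\phi$ boundedly and locally uniformly. So the lower limit of their $BMO^{-1}$ norms is $\gtrsim\sqrt J$.

Finally, suppose $W\subset E$ with $E$ an $\eta$-compatible space. The inclusion is continuous by the closed graph theorem. For $n\ge1$, the functions $f=2^ne^{i2^nx_1}$ and $g=2^ne^{-i(2^n-1)x_1}$ are bounded in $W$, and $\Delta_0(fg)=4^ne^{ix_1}$. By (2) and (3), $\eta_n\gtrsim1$. ∎

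## 5. Proof of Theorem 3

Let $\|f\|_E\le1$. By (2), $f=\sum\Delta_kf$ and $\|\Delta_kf\|_\infty\lesssim2^k$. Hence $\beta=|D|^{-1}f$ is defined modulo constants, and
$$\beta=\beta_0+b,\qquad b=|D|^{-1}(1-\varphi_5)f,\qquad\|\nabla\beta_0\|_\infty\lesssim1.$$
We claim that, on a fixed ball $\mathbb B(0,r_0)$, the distribution $b$ is a measure of mass $\lesssim1$.

This suffices. Apply the claim to all translates and dilates of $f$. It gives $\inf_c|\beta-c|(\mathbb B)\lesssim|\mathbb B|$ for every ball $\mathbb B$. The mollifications of $\beta$ are then bounded in $BMO$. So $\beta\in BMO$ and $f\in BMO^{-1}$.

**Step 1: testing the second iterate.** Fix $\Psi\in\mathcal S_\sigma$ with spectrum in $\mathbb B(0,1)$, and put $\Sigma=\nabla\Psi+(\nabla\Psi)^T$. Fix a real even multiplier $m$, homogeneous of degree $0$ and smooth away from $0$. For real $h$ with $\hat h\in C_c^\infty$, put
$$g=|D|\,a(D)h,\qquad a(\zeta)=(1-\varphi(\zeta/32))\,m(\zeta)\,\mathbb P(\zeta).$$
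The operator $a(D)$ maps $L^\infty$ to $BMO$. The inclusion $BMO^{-1}_\sigma\subset E$ is continuous by the closed graph theorem. So $\|g\|_E\lesssim\|h\|_\infty$, and (5) bounds
$$\Lambda(h):=\langle A(f,g),e^{-\Delta}\Psi\rangle=\sum_{j,l}\int_0^1\!\!\int(e^{-s\Delta}\Sigma_{jl})(e^{s\Delta}f_l)(e^{s\Delta}g_j)\,dx\,ds$$
by $C\|h\|_\infty$. We compare it with
$$\Lambda^0(h)=\frac12\sum_{i,j,l}\big\langle\Sigma_{jl}\;m(D)\mathbb P_{ij}b_l,\ h_i\big\rangle.$$

Write $\zeta'=-\xi-\zeta$. Both expressions have the form
$$(2\pi)^3\sum_{i,j,l}\iint\hat\Sigma_{jl}(\xi)\,p_{ij}(\xi,\zeta)\,\hat f_l(\zeta')\,\hat h_i(\zeta)\,d\xi\,d\zeta,$$
with respective symbols
$$p=|\zeta|\,a(\zeta)\int_0^1e^{2s\zeta\cdot\zeta'}ds,\qquad p^0=\frac{a(\zeta')}{2|\zeta'|}.$$
For $|\xi|\le1$, both vanish when $|\zeta|\le15$. Since $a$ is even and $\zeta\cdot\zeta'=-|\zeta|^2-\zeta\cdot\xi$, both equal $a(\zeta)/(2|\zeta|)$ up to a symbol of order $-2$. Thus
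$$|\partial_\xi^\alpha\partial_\zeta^\gamma(p-p^0)|\lesssim(1+|\zeta|)^{-2-|\gamma|}.$$

Decompose $\hat\Sigma\,(p-p^0)$ smoothly into pieces with $|\zeta|\sim2^k$, $k\ge3$. The $k$-th piece has a kernel of norm $\lesssim4^{-k}$ in $L^1(\mathbb R^6)$. It sees only the part of $f$ at frequencies $\sim2^k$, which is $O(2^k)$ in $L^\infty$. Summing in $k$ gives $|\Lambda(h)-\Lambda^0(h)|\lesssim\|h\|_\infty$.

Hence $|\Lambda^0(h)|\lesssim\|h\|_\infty$, and by density this holds for all $h\in\mathcal S$. So for each $i$,
$$\sum_{j,l}\Sigma_{jl}\,m(D)\mathbb P_{ij}b_l\quad\text{is a measure of mass}\lesssim1. \tag{12}$$

**Step 2: recovering $b$.** Let $A^1,\dots,A^5$ be a basis of the traceless symmetric matrices. Take $\chi\in\mathcal S$ real, with $\chi(0)=1$ and spectrum in $\mathbb B(0,1)$. Put
$$\Psi^\alpha=-\tfrac13\operatorname{curl}\big(\chi(x)\,x\times A^\alpha x\big).$$
Since $\operatorname{curl}(x\times A^\alpha x)=-3A^\alpha x$, we have $\Sigma^\alpha(0)=2A^\alpha$.

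The matrices $\Sigma^\alpha(x)$ are traceless and symmetric for all $x$, so they form a basis near $0$. On a small closed ball $\overline{\mathbb B}(0,r_0)$, each $A^\alpha$ is a combination of them with smooth coefficients. By (12), $m(D)\mathbb PA^\alpha b$ is a measure of bounded mass on that ball.

Now write $I-3\zeta\otimes\zeta/|\zeta|^2=\sum_\alpha m_\alpha(\zeta)A^\alpha$. Since $\operatorname{div}b=0$,
$$b=\sum_\alpha m_\alpha(D)\,\mathbb PA^\alpha b.$$
This proves the claim. The last assertion of the theorem follows from example (4). ∎

## 6. Proof of Theorem 4

We construct a convolution algebra of Fourier majorants, generated by thickened geometric progressions. Two progressions with nested ratios have a sumset that is covered by progressions again. This is what limits the cancellation of frequencies.

### 6.1 Letters and words

Multiplying the norm of $E$ by a constant divides $\eta$ by that constant. We may therefore assume $\eta_0=1$, and it suffices to prove (3) up to a constant.

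Since $\eta\notin\ell^1$, there is $n_0\ge1$ with $\eta_{n_0}\ge C2^{-n_0/2}$, where $C$ is the constant in the hypothesis. Then $\eta_{n+n_0}\ge2^{-n_0/2}\eta_n$, so $\eta_n\gtrsim2^{-n/2}$. Put $h(x)=\eta_{\lfloor\log_2x\rfloor}$ for $x>0$. This function is nonincreasing, equals $1$ for $x\le1$, and satisfies
$$h(x)h(y)\lesssim h(xy),\qquad h(x)\gtrsim x^{-1/2}\quad(x\ge1). \tag{13}$$
In particular, $h(x/c)\lesssim h(x)$ for each fixed $c$.

Let $L_N$ be the power of $2$ in $[1/\eta_N,2/\eta_N)$, and let $\delta_N=2^{-N-1}$. For $N\ge0$ and $\zeta\ne0$, the *letter* $\mu_{N,\zeta}$ is the average of the uniform probability densities on the balls
$$\mathbb B\big(2^{i/L_N}\zeta,\ \delta_N|\zeta|\big),\qquad0\le i<L_N.$$
Its *size* is $|\zeta|$, and it is supported in $\{|\zeta|/2\le|\xi|\le3|\zeta|\}$. Two letters are *close* if the ratio of their sizes lies in $[1/32,32]$.

**Lemma 5.** *Let $\mu_{N,\zeta}$ and $\mu_{N',\zeta'}$ be close, with $N\le N'$, and let $\rho$ be the larger size. There is a probability density $p$ such that*
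$$\mu_{N,\zeta}*\mu_{N',\zeta'}\le C_0\int\mu_{N,z}\,p(z)\,dz\quad\text{a.e.},\qquad\int_{|z|\le\tau}p\le C_0\,h(\rho/\tau)\quad(\tau>0).$$
*The constant $C_0$ depends only on $\eta$.*

*Proof.* By scaling, take $\rho=1$. Write $L=L_N$, $L'=L_{N'}$, $\delta=\delta_N$ and $q_i=2^{i/L}$. Since $L$ divides $L'$,
$$2^{i/L}\zeta+2^{i'/L'}\zeta'=q_iz_d,\qquad z_d=\zeta+2^{d/L'}\zeta',$$
where $d=i'-iL'/L$ is an integer with $|d|<L'$. Hence
$$\mu_{N,\zeta}*\mu_{N',\zeta'}(\xi)\lesssim\frac1{LL'}\sum_{0\le i<L}\ \sum_{|d|<L'}\delta^{-3}\,\mathbf 1_{\{|\xi-q_iz_d|\le2\delta\}}.$$
Let $p$ be the average over $|d|<L'$ of the uniform densities on $\mathbb B(z_d,3\delta)$.

Suppose $\xi\ne0$ and $|\xi-q_iz_d|\le2\delta$. Then $|\xi|\le7$. Every $z$ with $|z-\xi/q_i|\le\delta|\xi|/8$ satisfies
$$|z-z_d|\le3\delta,\qquad|\xi|/4\le|z|\le2|\xi|,\qquad|\xi-q_iz|\le\delta|z|.$$
It follows that
$$\int_{\mathbb B(z_d,3\delta)}(\delta|z|)^{-3}\,\mathbf 1_{\{|\xi-q_iz|\le\delta|z|\}}\,dz\gtrsim1.$$
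Summing over $i$ and $d$ gives the first inequality.

For the second, we may assume $\tau\le1$. The points $z_d$ lie on a line with spacing $\gtrsim1/L'$, and $1/L'\le\eta_N\lesssim h(1/\delta)$. So
$$\int_{|z|\le\tau}p\lesssim\big(\tau+\delta+h(1/\delta)\big)\min(1,\tau/\delta)^3.$$
If $\tau\ge\delta$, this is $\lesssim h(1/\tau)$ by (13). If $\tau<\delta$, it is $\lesssim h(1/\delta)h(\delta/\tau)\lesssim h(1/\tau)$. ∎

Fix a small $\epsilon\in(0,1)$. A *word* is a finite list of $r\ge1$ letters. We identify it, when convenient, with the function $w=\epsilon^r\mu_1*\dots*\mu_r$. Its *height* $\rho(w)$ is the largest size of its letters. It is *reduced* if no two of its letters are close. A reduced word is supported in $\{\rho(w)/4\le|\xi|\le4\rho(w)\}$.

**Lemma 6.** *If $\epsilon$ is small enough, every word satisfies $w\le\int w'\,d\pi_w(w')$ a.e., where $\pi_w$ is a positive measure on reduced words with*
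$$\pi_w\{w':\rho(w')\le\tau\}\le h(\rho(w)/\tau)\qquad(\tau>0). \tag{14}$$
*In particular, $\pi_w$ has mass at most $1$.*

*Proof.* We use induction on the length $r$. For a reduced word take the Dirac mass at $w$. Otherwise, order the sizes as $\rho_1\ge\dots\ge\rho_r$.

Applying Lemma 5 to a close pair gives $w\le C_0\epsilon\int w_z\,p(z)\,dz$, where $w_z$ has length $r-1$. We set $\pi_w=C_0\epsilon\int\pi_{w_z}p(z)\,dz$, with the pair chosen as follows.

If there is a close pair among the letters $2,\dots,r$, use the first such pair. Every $w_z$ still has height at least $\rho_1$. By induction, (14) holds provided $C_0\epsilon\le1$.

Otherwise the first two letters are close, and we use them. If $r=2$, or if $|z|>32\rho_3$, then $w_z$ is reduced and has height $|z|$. These $z$ contribute at most $C_0^2\epsilon\,h(\rho_1/\tau)$ to (14). For the remaining $z$, the word $w_z$ has height at least $\rho_3$. By induction and (13), they contribute at most
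$$C_0^2\epsilon\,h\Big(\frac{\rho_1}{32\rho_3}\Big)\,h\Big(\frac{\rho_3}{\tau}\Big)\le C\epsilon\,h(\rho_1/\tau).$$
The constants do not depend on $r$, so a small $\epsilon$ closes the induction. The explicit recursion also shows that $\pi_w$ depends measurably on $w$. ∎

### 6.2 The space

For a measurable function $a$, let $\|a\|_Y$ be the infimum of the masses of positive measures $\pi$ on words such that $|a|\le\int w\,d\pi(w)$ a.e. This norm is monotone in $|a|$, countably subadditive, and at least $\|a\|_1$. Hence it defines a Banach space. It is invariant under orthogonal maps and under $a\mapsto\lambda^{-3}a(\cdot/\lambda)$. Concatenation of words gives $\|a*b\|_Y\le\|a\|_Y\|b\|_Y$.

If $a$ is supported in $\{|\xi|\ge\rho\}$, then
$$\|\mathbf 1_{\mathbb B(0,\tau)}(a*b)\|_Y\le h\Big(\frac{\rho}{16\tau}\Big)\|a\|_Y\|b\|_Y. \tag{15}$$
Indeed, by Lemma 6 we may majorize $a$ using reduced words only, and we may discard those of height below $\rho/4$. After concatenation with the words for $b$, all heights are still at least $\rho/4$. Apply Lemma 6 again. Only reduced words of height at most $4\tau$ meet $\mathbb B(0,\tau)$, so (14) gives (15).

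For $f$ with $\hat f\in L^1_{\rm loc}$, define
$$\|f\|_E=\sup_{\rho>0}\rho^{-1}\big\|\mathbf 1_{\{\rho\le|\xi|\le2\rho\}}\hat f\big\|_Y.$$
This norm is complete, critical and rotation invariant, and $\int_{|\xi|\le r}|\hat f|\lesssim r\|f\|_E$. Finitely many letters with $N=0$ cover a shell, so $\|f\|_E\lesssim\sup|\xi|^2|\hat f(\xi)|$. Let $E$ be the closure of $\mathcal S$ for this norm. It is a functional space in the sense of [AT].

Let $f,g\in E$ have spectra in $\Gamma_k,\Gamma_l$, with $k\ge l$. Then $\|\hat f\|_Y\lesssim2^k\|f\|_E$ and $\|\hat g\|_Y\lesssim2^l\|g\|_E$. By (15),
$$\|\Delta_j(fg)\|_E\lesssim2^{-j}\|\mathbf 1_{\Gamma_j}(\hat f*\hat g)\|_Y\lesssim\eta_{k-j}\,2^{k+l-j}\|f\|_E\|g\|_E.$$
Approximating $f$ and $g$ by Schwartz functions with spectra in slightly larger shells shows that $\Delta_j(fg)\in E$. So $E$ is $\eta$-compatible, after multiplying its norm by a constant.

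### 6.3 Ill-posedness

We use the transfer from high to low frequencies, as in [AT, BP]. Let $\chi\ne0$ be real, with $\hat\chi\in C_c^\infty(\mathbb B(0,1/2))$. Put $\lambda_{k,i}=2^{k+i/L_k}$ for $0\le i<L_k$. Since $L_k\lesssim2^{k/2}$, there is $k_0$ such that the $\lambda_{k,i}$ with $k\ge k_0$ exceed $10$ and are $10$-separated.

Let $\omega(\zeta)=1$ in the scalar case, and $\omega(\zeta)=\mathbb P(\zeta)e_1$ for the Navier–Stokes system. Define
$$f_J=\omega(D)\Big[\chi(x)\sum_{k=k_0}^J\frac1{L_k}\sum_{0\le i<L_k}\lambda_{k,i}\cos(\lambda_{k,i}x_3)\Big],\qquad H_J=\sum_{k=k_0}^J\frac1{L_k}.$$
Then $H_J\to\infty$. The $f_J$ are real Schwartz functions, divergence free in the Navier–Stokes case. The Fourier transform of the $k$-th term is bounded by $C2^k(\mu_{k,2^ke_3}+\mu_{k,-2^ke_3})$. Hence $\|f_J\|_E\lesssim1$.

With $\zeta'=\xi-\zeta$, the Fourier transform of $B(Sf_J,Sf_J)(1)$ is
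$$e^{-|\xi|^2}P(\xi)\int\Big(\int_0^1e^{2s\zeta\cdot\zeta'}ds\Big)\hat f_J(\zeta)\otimes\hat f_J(\zeta')\,d\zeta.$$
For $|\xi|\le1$, only pairs $\zeta=\pm\lambda e_3+O(1)$, $\zeta'=\mp\lambda e_3+O(1)$ with the same $\lambda=\lambda_{k,i}$ contribute. For these pairs the time integral is $(2\lambda^2)^{-1}(1+O(1/\lambda))$. Both $\omega(\zeta)$ and $\omega(\zeta')$ equal $\omega(e_3)+O(1/\lambda)$. So, uniformly for $|\xi|\le1$, the transform equals
$$\frac{H_J}4\,e^{-|\xi|^2}\,\widehat{\chi^2}(\xi)\,P(\xi)\big(\omega(e_3)\otimes\omega(e_3)\big)+O(1).$$

Here $\widehat{\chi^2}(0)>0$. The last factor of the main term is $P(\xi)$ in the scalar case and $-i\xi_1\mathbb P(\xi)e_1$ for the Navier–Stokes system. In both cases it is homogeneous and not identically zero. So there is $\Theta\in\mathcal S$, with spectrum in the unit ball, such that
$$|\langle B(Sf_J,Sf_J)(1),\Theta\rangle|\ge H_J\qquad\text{for large }J. \tag{16}$$
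This proves part 1.

For part 2 we follow the principle of Bejenaru and Tao [BT] and control the higher iterates in a second norm. Majorize the indicator of a ball by a nonnegative band-limited Schwartz function. By (15), for $k\ge i$,
$$2^{3i}\int_{\mathbb B(x,2^{-i})}|\Delta_kf_J|^2\lesssim\big\|\mathbf 1_{\mathbb B(0,2^i)}\widehat{|\Delta_kf_J|^2}\big\|_1\lesssim4^k\eta_{k-i}.$$
Only $0\le k\le J+2$ occur, and $\eta$ is nonincreasing. Therefore
$$\|f_J\|_{BMO^{-1}}^2\lesssim\sum_{n=0}^{J+2}\eta_n\lesssim H_J.$$

Put $u_0^J=\kappa H_J^{-1/2}f_J$, with $\kappa>0$ small and fixed. Then $u_0^J\to0$ in $E$, while $\|u_0^J\|_{BMO^{-1}}\lesssim\kappa$. By Theorem 1 in $BMO^{-1}$, the solution $u^J$ is global and smooth, and
$$\|u^J(1)-Su_0^J(1)-B(Su^J_0,Su_0^J)(1)\|_\infty\lesssim\kappa^3.$$
It is the classical solution, since both are given by the Picard series for small times and bounded mild solutions are unique.

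The linear term has no spectrum in the unit ball. By (16),
$$|\langle u^J(1),\Theta\rangle|\ge\kappa^2-C\kappa^3\ge\kappa^2/2$$
for all large $J$, provided $\kappa$ is small. This proves part 2. ∎
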